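\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\APP}{\texttt{APP}}
\newcommand{\RMD}{\texttt{RMD}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ex}{Exploit}
\DeclareMathOperator{\Soft}{Soft}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Convergence, Cycles and Rates for the Last Iterate\\ in Monotone Mean Field Games}
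\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For non-strictly monotone mean field games, Isobe, Abe and Ariu studied an implicit proximal point method and an explicit approximation of it, \APP. They left open whether \APP{} converges, and they conjectured that it has a convergence rate. We first show that its inner loop converges exponentially with a step size that is independent of the base policy and polynomial in the parameters. We then prove that \APP{} converges to an equilibrium if the inner loop has a large enough constant length, which depends on the instance, or length of order $\log k$ in round $k$. The dependence on the instance is unavoidable: for every fixed length, \APP{} cycles on some game. The conjectured rate does not exist: on a single game, the exploitability of \APP, or of the exact method, can decay more slowly than any prescribed sequence. Finally, we give an extragradient method whose last iterate has exploitability $O(1/T)$ after $T$ reward evaluations, with a constant independent of the number of states.
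\end{abstract}

\section{Introduction}

A mean field game (MFG) replaces a large population of similar agents by one agent who reacts to the distribution of the others \citep{LL07,HMC06}. When the rewards are monotone in the sense of Lasry and Lions, equilibria can be approached by repeatedly updating a policy. One would like the current policy to converge, and not only an average of past policies. This property is called \emph{last-iterate convergence} (LIC).

\citet{IAA25} study LIC without strict monotonicity. Their main theorem says that a proximal point (PP) method with Kullback--Leibler (KL) regularization approaches the set of equilibria. It gives no rate, and each PP step requires the exact solution of a regularized game. They solve that game by regularized mirror descent (\RMD). Their admissible step size is at most of order $\lambda^{-1}e^{-H/\lambda}\sigma_{\min}^H$, where $H$ is the horizon, $\lambda$ the regularization weight, and $\sigma_{\min}$ the smallest entry of the base policy.

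Since $\sigma_{\min}\to0$ whenever the limit omits an action, these two results do not cover the algorithm that is actually run. That algorithm, Approximate Proximal Point (\APP), replaces each PP step by $\tau$ steps of \RMD. Isobe, Abe and Ariu ask for a uniform step size, for LIC of \APP, and for a rate of \APP. We answer all three questions.

We also improve the known rate. To our knowledge, the best last-iterate guarantee stated for this class of games is that of \citet{ABS26}. It gives exploitability $O(HL|\cS||\cA|/\sqrt T)$, where $L$ is the Lipschitz constant of the reward and $\cS,\cA$ are the sets of states and actions.

\begin{center}
\fbox{\begin{minipage}{0.94\linewidth}
\textbf{Contributions}
\begin{enumerate}
\item \APP{} has LIC for every large enough constant $\tau$, and for an explicit logarithmic schedule (Theorem~\ref{thm:app}). The step size depends only on $\lambda,H,L$, and polynomially so (Theorem~\ref{thm:rmd}).
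\item No constant $\tau$ works for all instances (Theorem~\ref{thm:cycle}). Neither PP nor \APP{} has a rate, even up to a factor that depends on the game (Theorem~\ref{thm:slow}).
\item Regularized extragradient steps reach exploitability $O(HL\kappa\log(2\kappa)/T)$ in the last iterate, where $\kappa=1+\min\{H\log|\cA|,\log(|\cS||\cA|)\}$ (Theorem~\ref{thm:rate}).
\end{enumerate}
\end{minipage}}
\end{center}

\S\ref{sec:setting} fixes the setting. \S\ref{sec:conv} states the convergence results, \S\ref{sec:neg} the counterexamples, and \S\ref{sec:rate} the rates. Limitations and related works follow, and complete proofs are in the appendices.

\section{Problem setting and preliminary facts}\label{sec:setting}

\paragraph{Notation:} $\Delta(X)$ is the simplex on a finite set $X$, and $\KL(p,p')=\sum_xp(x)\log(p(x)/p'(x))$. The bracket $\ip{\cdot}{\cdot}$ sums over actions when it involves a policy at one state, and over all $(h,s,a)$ when it involves an occupation measure.

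\subsection{Mean-field games}

A game consists of finite sets $\cS,\cA$, a horizon $H$, an initial law $\mu_1$, kernels $P_h\colon\cS\times\cA\to\Delta(\cS)$, and rewards $r_h\colon\cS\times\cA\times\Delta(\cS)\to[0,1]$. A policy $\pi\in(\Delta(\cA)^{\cS})^H$ induces state laws $\mu^\pi_h$, an occupation measure $\rho^\pi_h(s,a)=\mu^\pi_h(s)\pi_h(a|s)$, and a reward table $R(\pi)_h(s,a)=r_h(s,a,\mu^\pi_h)$. The occupation measures form a polytope $\cK$, and we also regard $R$ as a function on $\cK$. The following is assumed throughout.

\begin{assumption}\label{ass}
For all policies $\pi,\pi'$ we have $\ip{R(\pi)-R(\pi')}{\rho^\pi-\rho^{\pi'}}\le0$. For all $h,s,a,\mu,\mu'$ we have $|r_h(s,a,\mu)-r_h(s,a,\mu')|\le L\|\mu-\mu'\|_1$.
\end{assumption}

These are the monotonicity and Lipschitz hypotheses of \citet{IAA25}. We do not need their reachability hypothesis. The exploitability is
\[
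\Ex(\pi)=\max_u\ip{R(\pi)}{\rho^u-\rho^\pi}.
\]
Its zero set $\Pi^\star$ is the set of equilibrium policies. It is nonempty because a continuous variational inequality on a compact convex set has a solution.

For a policy $u$, let $m(u)$ be the smallest \emph{positive} number among the $\mu^u_h(s)$. For $\sigma$ of full support, put
\[
D(u,\sigma)=\sum_h\E_{s\sim\mu^u_h}\KL(u_h(s),\sigma_h(s))=\ip{\rho^u}{\log(u/\sigma)}.
\]
This is the KL divergence between the laws of the trajectories. Pinsker's inequality therefore gives
\begin{equation}\label{eq:pinsker}
\max_h\|\rho^u_h-\rho^\sigma_h\|_1\le\sqrt{2D(u,\sigma)}.
\end{equation}
Value functions always vanish at time $H+1$. If $Q_h=g_h+P_hV_{h+1}$ for a table $g$, telescoping gives
\begin{equation}\label{eq:flow}
\ip{\rho^u}{Q-V}=\ip{\rho^u}{g}-\E_{\mu_1}V_1\qquad\text{for every }u.
\end{equation}
Choose $V_h=\log\ip{\sigma_h}{e^{Q_h}}$ backward in $h$, and define $\Soft_\sigma(g)$ to be the policy $\sigma e^{Q-V}$. For $\pi=\Soft_\sigma(g)$, identity \eqref{eq:flow} yields
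\begin{equation}\label{eq:three}
\ip{g}{\rho^u-\rho^\pi}=D(u,\sigma)-D(u,\pi)-D(\pi,\sigma).
\end{equation}
In particular, $\pi$ maximizes $u\mapsto\ip{g}{\rho^u}-D(u,\sigma)$.

\subsection{The algorithms}

Fix $\lambda,\eta>0$ with $\theta:=\lambda\eta<1$, and put $q=1-\theta$. The \emph{regularized equilibrium} with full-support base $\sigma$ is the solution of $\varpi=\Soft_\sigma(R(\varpi)/\lambda)$. It exists by Brouwer's theorem. By \eqref{eq:three} and monotonicity, two solutions have the same occupation measure. They then have the same reward table, so they coincide.

\RMD{} starts from a full-support policy $\pi^0$ and iterates
\begin{equation}\label{eq:rmd}
\begin{gathered}
Q^t_h=R(\pi^t)_h+P_hV^t_{h+1},\qquad V^t_h=\ip{\pi^t_h}{Q^t_h}-\lambda\KL(\pi^t_h,\sigma_h),\\
\pi^{t+1}_h\propto\sigma_h^{\theta}\,(\pi^t_h)^{q}\exp(\eta Q^t_h).
\end{gathered}
\end{equation}
We write $\pi^\infty=\varpi$ and define $Q^\infty,V^\infty$ by the same formulas. They are $\lambda$ times the functions in the definition of $\Soft$, so they take values in $[0,H]$ and
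\begin{equation}\label{eq:bellman}
\lambda\log(\varpi/\sigma)=Q^\infty-V^\infty,\qquad|\log(\varpi/\sigma)|\le H/\lambda.
\end{equation}

\APP{} takes a full-support policy $\sigma^0$ and a schedule $\tau_k\in\{1,2,\dots,\infty\}$. In round $k$ it runs \eqref{eq:rmd} with $\pi^0=\sigma=\sigma^k$ and sets $\sigma^{k+1}=\pi^{\tau_k}$. A finite constant schedule gives Algorithm~1 of \citet{IAA25}, and $\tau_k\equiv\infty$ gives their PP method.

\section{Convergence of the approximate proximal point method}\label{sec:conv}

\subsection{Last-iterate convergence result}

Our bound on the step size is
\[
\eta^\ast=\frac1{16}\min\Big\{\frac1{H\lambda},\ \frac{\lambda}{H^4L^2}\Big\}.
\]

\begin{theorem}\label{thm:app}
Let $\lambda>0$ and $\eta\le\eta^\ast$. There is a number $\bar\tau$, depending only on $\lambda,\eta,H,L$, with the following property. Suppose that one of these conditions holds:
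\begin{enumerate}
\item[(a)] for some $\pi^\star\in\Pi^\star$ and all $k$, \ $\displaystyle\tau_k\ge\bar\tau+\frac{2\,(D(\pi^\star,\sigma^0)+1)}{\lambda\eta\,m(\pi^\star)}$;
\item[(b)] for all $k$, \ $\displaystyle\tau_k\ge\frac{8}{\lambda\eta}\log(k+2)$.
\end{enumerate}
Then $\rho^{\sigma^k}$ converges to the occupation measure of an equilibrium. In particular, $\dist(\sigma^k,\Pi^\star)\to0$ and $\Ex(\sigma^k)\to0$.
\end{theorem}

Condition (a) allows a constant finite $\tau$. Condition (b) can be met without knowing anything about the equilibria. The case $\tau_k\equiv\infty$ contains the main theorem of \citet{IAA25}, and it replaces convergence to a set by convergence to one occupation measure.

\begin{proof}[Proof sketch]
Let $d_k$ be the divergence that an exact PP step from $\sigma^k$ would travel. An exact step lowers $D(\pi^\star,\cdot)$ by at least $d_k$. Stopping the inner loop early loses only a fraction of $d_k$, so $\sum_kd_k<\infty$. Near a cluster point $u$, the weight that $\sigma^k$ gives to profitable deviations from $u$ is $O(d_k)$. Hence $D(u,\sigma^k)$ can grow by only $O(d_k)$ per round, and the sequence cannot escape. Backward induction then shows that $u$ is an equilibrium. See Appendix~\ref{app:app}.
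\end{proof}

\begin{remark}[Challenges in the proof of Theorem~\ref{thm:app}]
The proof for PP in \citet{IAA25} uses the \L ojasiewicz inequality to bound a power of $\dist(\pi,\Pi^\star)$ by $\ip{R(\pi^\star)}{\rho^{\pi^\star}-\rho^\pi}$. That inequality only controls the distance to the best responses against $\pi^\star$. In population rock--paper--scissors, every policy is such a best response although the equilibrium distribution is unique. We therefore do not rely on that proof. Our treatment of cluster points carries the boundary argument of \citet{Ora26} from simplices to occupation measures.
\end{remark}

\subsection{An exponential convergence result with a uniform step size}

Fix a base $\sigma$ and its regularized equilibrium $\varpi$. For $\pi$ of full support, define
\begin{gather*}
K^\pi_h=\KL(\varpi_h,\pi_h),\qquad U^\pi_h=\lambda\KL(\pi_h,\varpi_h)+\ip{\pi_h}{P_hU^\pi_{h+1}}\ge0,\\
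\Phi(\pi)=\sum_{h=1}^Hq^{1-h}\,\E_{\mu^\varpi_h}\big[K^\pi_h+\eta U^\pi_h\big]\ \ge\ D(\varpi,\pi).
\end{gather*}

\begin{theorem}\label{thm:rmd}
Let $\eta\le\eta^\ast$. For all $\sigma$ and $\pi^0$ of full support, \RMD{} satisfies
\[
\Phi(\pi^{t+1})\le\Big(1-\frac{\lambda\eta}2\Big)\Phi(\pi^t).
\]
If $\pi^0=\sigma$, then $D(\varpi,\pi^t)\le3H^2\lambda^{-1}e^{-\lambda\eta t/2}$.
\end{theorem}

The contraction factor has the same form as in \citet{IAA25}, where it applies to $D(\varpi,\cdot)$ itself. The gain is in the range of $\eta$.

\begin{proof}[Proof sketch]
After subtracting the value function of $\varpi$, the base $\sigma$ disappears from the recursion. At every state, the discretization error $\KL(\pi^t_h,\pi^{t+1}_h)$ is paid for by the decrease of $\eta U_h$, up to a term quadratic in the error of the mean field. No lower bound on action probabilities is needed. See Appendix~\ref{app:rmd}.
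\end{proof}

\section{Two obstructions}\label{sec:neg}

\subsection{No constant length works for all instances}

One might expect $\tau\ge\bar\tau$ to suffice in Theorem~\ref{thm:app}(a). It does not, however small the step size is.

\begin{theorem}\label{thm:cycle}
Let $\lambda\eta<1$ and $\tau_k\equiv\tau<\infty$. There is a game satisfying Assumption~\ref{ass}, with $H=3$, five states, two actions, affine rewards and $L=1$, and a full-support $\sigma^0\notin\Pi^\star$, such that $\sigma^N=\sigma^0$ for some $N\ge1$. If more actions are allowed, $\sigma^0$ can be taken uniform.
\end{theorem}

\begin{proof}[Proof sketch]
A truncated inner loop undervalues a state at which the policy is still moving. We take a weakly coupled matching-pennies game and add a second choice at a state that is almost empty whenever this choice switches. Undervaluing that state pushes the population away from equilibrium, and the push exceeds the damping of the proximal step. The Poincar\'e--Miranda theorem then closes the orbit. See Appendix~\ref{app:cycle}.
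\end{proof}

\subsection{Convergence can be arbitrarily slow}

\begin{theorem}\label{thm:slow}
Let $\lambda\eta<1$, let $(\tau_k)$ be any schedule in $\{1,2,\dots,\infty\}$, and let $\varepsilon_k>0$ tend to zero. There is one game satisfying Assumption~\ref{ass}, with $H=2$, six states, two actions and $L=1$, on which \APP{} started from the uniform policy satisfies
\[
\limsup_{k\to\infty}\ \Ex(\sigma^k)/\varepsilon_k=\infty.
\]
\end{theorem}

Exploitability is Lipschitz in the policy, so the same holds for $\dist(\sigma^k,\Pi^\star)$.

\begin{proof}[Proof sketch]
Two populations descend ever flatter potentials and repeatedly overtake each other. Their difference is the advantage of one action of a third population. This advantage is negative on average, so the action keeps an exponentially small probability. It is then ignored during the late periods in which it is profitable. See Appendix~\ref{app:slow}.
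\end{proof}

\section{A last-iterate rate of order $1/T$}\label{sec:rate}

\APP{} discards its base in every round. We obtain rates by keeping the regularizer and taking extragradient steps. The simplest version has closed-form updates. With $\pi^0=\sigma$ uniform, it reads
\begin{equation}\label{eq:eg}
\bar\pi^t=\Soft_{\pi^t}\Big(\eta R(\pi^t)-\lambda\eta\log\frac{\pi^t}{\sigma}\Big),\qquad
\pi^{t+1}=\Soft_{\pi^t}\Big(\eta R(\bar\pi^t)-\lambda\eta\log\frac{\pi^t}{\sigma}\Big).
\end{equation}

\begin{theorem}\label{thm:rate}
Let $L\ge1$, $|\cA|\ge2$ and $T\ge2$. The following hold with an absolute constant $C$.
\begin{enumerate}
\item[(a)] With $\lambda=4HL\log T/T$ and $\eta=1/(\lambda+HL)$, iteration \eqref{eq:eg} satisfies
\[
\Ex(\pi^T)\le CH^2L\log|\cA|\,\frac{\log T}{T}.
\]
\item[(b)] Let $\kappa=1+\min\{H\log|\cA|,\log(|\cS||\cA|)\}$. The method of Appendix~\ref{app:recursive} evaluates $R$ at most $T$ times, and its last iterate $\pi$ satisfies
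\[
\Ex(\pi)\le\frac{CHL\,\kappa\log(2\kappa)}{T}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof sketch]
An extragradient step contracts the Bregman divergence to the regularized equilibrium, with a step size that does not shrink with the regularization. This gives (a). For (b), each stage adds a regularizer centered at the current iterate, with twice the previous weight. The costs and the biases of the stages then both form convergent series. A weighted $\ell_p$ norm removes the dependence on $|\cS|$. See Appendix~\ref{app:rate}.
\end{proof}

\section{Limitations}

The model is assumed known, and the kernels do not depend on the population. We have not determined whether every schedule with $\tau_k\to\infty$ gives LIC. The instances of \S\ref{sec:neg} are worst cases, and rates for \APP{} may hold under further assumptions. Both methods of \S\ref{sec:rate} need $T$ in advance, and the second solves convex programs over $\cK$. We prove no lower bound for general algorithms, so we do not claim that $1/T$ is optimal. We report no experiments.

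\section{Related works}

\paragraph{Learning in monotone MFGs.} \citet{Per22} prove LIC of mirror descent in continuous time under strict monotonicity. \RMD{} is due to \citet{Zha23}, and \citet{DWY24} prove a polynomial last-iterate rate for regularized games. The formulation as a variational inequality on $\cK$ appears in \citet{HZ24} and \citet{ABS26}. Applying the accelerated Euclidean method of \citet{COZ24} to it would give a $1/T$ rate with a constant polynomial in $|\cS||\cA|$. Theorem~\ref{thm:rate}(b) removes that polynomial. For games in continuous time, \citet{BEVZ26} obtain exploitability $O(T^{-1/2})$ for a corrected average of KL mirror-prox iterates.

\paragraph{Entropic methods in finite games.} \citet{Ora26} proves LIC of optimistic multiplicative weights for convex--concave problems on simplices. The idea of bounding the mass of profitable actions by the dissipated divergence is from that paper. \citet{Cai24} show that this algorithm has no rate uniform over matrix games, because it is slow to revive an abandoned action. Theorem~\ref{thm:slow} uses the same mechanism. Their hard game depends on the time at which the error is measured, whereas ours is fixed.

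\paragraph{Techniques.} Potentials that add a value gap to a divergence are standard for policy mirror descent in MDPs \citep{Lan23}. Iteration \eqref{eq:eg} transfers the predictive update of \citet{CWC21} to $\cK$, and we regard Theorem~\ref{thm:rate}(a) as an adaptation of their result. In non-Euclidean norms, a single regularization gives a rate $\log T/T$ \citep{Song20}. Recursive regularization is due to \citet{AZ18}. It was used for minimax problems by \citet{CL24}, and in $\ell_p$ geometry for private stochastic problems by \citet{BGM24}.

\section{Conclusion}

\APP{} converges on every monotone Lipschitz MFG, with a uniform step size and a finite inner loop. A constant length for that loop must depend on the instance, while a logarithmically growing length always suffices. No schedule yields a rate. A last-iterate rate of order $1/T$, independent of the number of states, is available from extragradient steps that keep their regularizers.

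\appendix

\section{Proof of Theorem~\ref{thm:rmd}}\label{app:rmd}

Write $K^t,U^t,\Phi_t$ for the quantities attached to $\pi^t$. Put $D_t=D(\varpi,\pi^t)$ and $B^t_h=\KL(\pi^t_h,\pi^{t+1}_h)$. Relations without an expectation hold at every state. Define
\[
\Delta^t_h=R(\pi^t)_h-R(\varpi)_h+P_h\ip{\pi^t_{h+1}}{\Delta^t_{h+1}},\qquad\delta_t=\|\Delta^t\|_\infty.
\]
By \eqref{eq:pinsker}, and by \eqref{eq:flow} together with monotonicity,
\begin{equation}\label{eq:Delta}
\delta_t\le HL\sqrt{2D_t},\qquad
\sum_h\E_{\mu^\varpi_h}\ip{\varpi_h-\pi^t_h}{\Delta^t_h}=\ip{R(\pi^t)-R(\varpi)}{\rho^\varpi-\rho^{\pi^t}}\ge0.
\end{equation}

\paragraph{Step 1: removing the base.} Backward induction using \eqref{eq:bellman} gives
\begin{equation}\label{eq:decomp}
Q^t_h=Q^\infty_h+\Delta^t_h-P_hU^t_{h+1},\qquad V^t_h=V^\infty_h+\ip{\pi^t_h}{\Delta^t_h}-U^t_h.
\end{equation}
Hence $\pi^{t+1}_h\propto\pi^t_he^{\eta G}$ with $G=\Delta^t_h-P_hU^t_{h+1}-\lambda\log(\pi^t_h/\varpi_h)$. Averaging under $\pi^t_h$ identifies the normalization:
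\[
\log(\pi^{t+1}_h/\pi^t_h)=\eta\big(G-\ip{\pi^t_h}{G}\big)-B^t_h.
\]
Pair this identity with $\varpi_h$, and then with $\pi^{t+1}_h$:
\begin{gather}
K^{t+1}_h=qK^t_h-\eta U^t_h+\eta\ip{\varpi_h}{P_hU^t_{h+1}}-\eta\ip{\varpi_h-\pi^t_h}{\Delta^t_h}+B^t_h,\label{eq:K}\\
\eta\ip{\pi^{t+1}_h-\pi^t_h}{G}=\KL(\pi^{t+1}_h,\pi^t_h)+B^t_h.\label{eq:sym}
\end{gather}

\paragraph{Step 2: paying for $B^t_h$.} The recursion for $U$ gives $U^t_h-U^{t+1}_h=I_h+\ip{\pi^{t+1}_h}{P_h(U^t_{h+1}-U^{t+1}_{h+1})}$, where
\[
I_h=\ip{\pi^{t+1}_h-\pi^t_h}{G-\Delta^t_h}-\lambda\KL(\pi^{t+1}_h,\pi^t_h).
\]
Let $x=\|\pi^{t+1}_h-\pi^t_h\|_1$. By \eqref{eq:sym}, Pinsker's inequality and $q\ge1/2$,
\[
\eta I_h\ge B^t_h+qx^2/2-\eta\delta_tx\ge B^t_h-\eta^2\delta_t^2.
\]
Unrolling in $h$ and dropping the later terms $B^t_l\ge0$ yields
\begin{equation}\label{eq:B}
B^t_h\le\eta(U^t_h-U^{t+1}_h)+H\eta^2\delta_t^2.
\end{equation}
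Inserting this in \eqref{eq:K}, we obtain
\begin{equation}\label{eq:point}
K^{t+1}_h+\eta U^{t+1}_h\le qK^t_h+\eta\ip{\varpi_h}{P_hU^t_{h+1}}-\eta\ip{\varpi_h-\pi^t_h}{\Delta^t_h}+H\eta^2\delta_t^2.
\end{equation}

\paragraph{Step 3: summation.} Since $H\theta\le1/16$, we have $1\le q^{1-h}\le1+2H\theta\le2$. Multiply \eqref{eq:point} by $q^{1-h}$, average under $\mu^\varpi_h$, and sum over $h$. The first two terms on the right contribute at most $q\Phi_t$. By \eqref{eq:Delta}, in the third term we only need to account for the excess weight $q^{1-h}-1$. Also $\sum_h\E_{\mu^\varpi_h}\|\varpi_h-\pi^t_h\|_1\le\sqrt{2HD_t}$. Therefore
\begin{align*}
\Phi_{t+1}&\le q\Phi_t+2H\theta\eta\delta_t\sqrt{2HD_t}+2H^2\eta^2\delta_t^2\\
&\le q\Phi_t+\big(4\theta\eta H^{5/2}L+4\eta^2H^4L^2\big)D_t.
\end{align*}
The geometric mean of the two bounds in $\eta^\ast$ gives $\eta\le1/(16H^{5/2}L)$. So each term in the last bracket is at most $\theta/4$, and the contraction follows from $D_t\le\Phi_t$.

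If $\pi^0=\sigma$, then \eqref{eq:bellman} gives $K^0_h\le H/\lambda$ and $U^0_h\le H^2$. Thus $\Phi_0\le2H(H/\lambda+\eta H^2)\le3H^2/\lambda$. \qed

\section{Proof of Theorem~\ref{thm:app}}\label{app:app}

In this appendix $c,C>0$ depend only on $\lambda,\eta,H,L$. Constants with a subscript $u$ may also depend on the game and on the policy $u$.

Consider one round of length $\tau$ with $\pi^0=\sigma$, and put $d=D(\varpi,\sigma)$. Let $w_t=\eta q^{\tau-1-t}$ for $0\le t<\tau$. If $\tau=\infty$, use instead the single weight $w_\infty=1/\lambda$. In both cases $\sum_tw_t\le1/\lambda$. Set
\[
\Gamma(u)=\sum_tw_t\ip{R(u)}{\rho^{\pi^t}-\rho^u}.
\]
Note that $\Gamma(u)\le0$ for $u\in\Pi^\star$.

\begin{lemma}\label{lem:round}
For all $t\le\infty$ we have $\pi^t\le C\sigma$ entrywise and $D(\varpi,\pi^t)\le Cd$. For every policy $u$,
\begin{align}
D(u,\pi^\tau)-D(u,\sigma)&\le\Gamma(u)+Ce^{-\theta\tau/4},\label{eq:abs}\\
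D(u,\pi^\tau)-D(u,\sigma)&\le\Gamma(u)-\Big(c-C\exp\Big(\frac{D(u,\sigma)+1}{m(u)}-\frac{\theta\tau}2\Big)\Big)d.\label{eq:rel}
\end{align}
\end{lemma}

\begin{proof}
For $\tau=\infty$, both inequalities follow from \eqref{eq:three} and monotonicity. For finite $t$, rewrite \eqref{eq:rmd} as
\begin{equation}\label{eq:logit}
\log(\pi^{t+1}/\sigma)=q\log(\pi^t/\sigma)+\eta(Q^t-V^t)-B^t.
\end{equation}
Pair this with $\rho^u$, and use \eqref{eq:flow} with $\E_{\mu_1}V^t_1=\ip{R(\pi^t)}{\rho^{\pi^t}}-\lambda D(\pi^t,\sigma)$. For finite $\tau$ we get
\begin{equation}\label{eq:identity}
D(u,\pi^\tau)-D(u,\sigma)=\sum_{t<\tau}q^{\tau-1-t}\Big[\eta\ip{R(\pi^t)}{\rho^{\pi^t}-\rho^u}-\theta D(\pi^t,\sigma)+\sum_h\E_{\mu^u_h}B^t_h\Big].
\end{equation}
By monotonicity, the first terms sum to at most $\Gamma(u)$.

\emph{Absolute error.} Fix $(h,s)$. Let $\Psi_t$ be the expectation of $\sum_{l\ge h}q^{h-l}(K^t_l+\eta U^t_l)(s_l)$ along a trajectory of $\varpi$ started at $s_h=s$. Then $\Psi_0\le C$. Theorem~\ref{thm:rmd} gives $\delta_t\le Ce^{-\theta t/4}$, so \eqref{eq:point} gives $\Psi_{t+1}\le q\Psi_t+Ce^{-\theta t/4}$. Hence $\eta U^t_h(s)\le\Psi_t\le Ce^{-\theta t/4}$. By \eqref{eq:B}, $B^t_h(s)\le Ce^{-\theta t/4}$, and \eqref{eq:abs} follows. Moreover $Q^t-V^t\le C$ by \eqref{eq:decomp}, so \eqref{eq:logit} gives $\pi^t\le C\sigma$. For $t=\infty$ this bound is \eqref{eq:bellman}.

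\emph{Relative error.} Let $\mathsf h^2(p,p')=\sum(\sqrt p-\sqrt{p'})^2$. We always have $\mathsf h^2\le\KL$. If $p\le Mp'$, then also
\[
\KL(p,p')\le\sum(p-p')^2/p'\le4M\,\mathsf h^2(p,p').
\]
By \eqref{eq:bellman}, it follows that $\KL(\sigma_h,\varpi_h)\le C\KL(\varpi_h,\sigma_h)$. A policy that switches from $\varpi$ to $\sigma$ at some time has state laws at most $e^{H^2/\lambda}\mu^\varpi$. These two facts give $\Phi_0\le Cd$. Theorem~\ref{thm:rmd} and \eqref{eq:B} now yield
\[
D(\varpi,\pi^t)+\sum_h\E_{\mu^\varpi_h}B^t_h\le C(1-\theta/2)^td.
\]
Data processing for the event $\{s_h=s\}$ gives $D(u,\sigma)\ge\mu^u_h(s)\log(1/\mu^\sigma_h(s))-\log2$ whenever $\mu^u_h(s)>0$. Thus $\mu^u\le\Lambda\mu^\sigma\le C\Lambda\mu^\varpi$ with $\Lambda=\exp((D(u,\sigma)+1)/m(u))\ge1$. So the last terms of \eqref{eq:identity} sum to at most $C\Lambda e^{-\theta\tau/2}d$.

Finally, apply $\mathsf h$ to the laws of the trajectories:
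\[
D(\pi^{\tau-1},\sigma)\ge\tfrac12\mathsf h^2(\varpi,\sigma)-\mathsf h^2(\varpi,\pi^{\tau-1})\ge(c-Ce^{-\theta\tau/2})d.
\]
Keeping only this one of the middle terms of \eqref{eq:identity} proves \eqref{eq:rel}.
\end{proof}

\begin{lemma}\label{lem:boundary}
For every policy $u$ there are $\epsilon_u,C_u>0$ such that $\Gamma(u)\le C_ud$ whenever $D(u,\sigma)\le\epsilon_u$ and $d\le\epsilon_u$.
\end{lemma}

\begin{proof}
For a deterministic policy $f$, let $p^\pi(f)=\prod_{h,s}\pi_h(f_h(s)|s)$. A trajectory meets each pair $(h,s)$ at most once, so $\rho^\pi=\sum_fp^\pi(f)\rho^f$. Let $\mathcal G$ be the finite set of $f$ with $\ip{R(u)}{\rho^f-\rho^u}>0$, and put $b=p^\sigma(\mathcal G)$. Since $\pi^t\le C\sigma$,
\[
\Gamma(u)\le H\sum_tw_t\,p^{\pi^t}(\mathcal G)\le C_ub.
\]
It remains to show that $b\le C_ud$. By \eqref{eq:pinsker} and continuity, there are $\epsilon_u,\gamma_u>0$ such that the hypotheses imply $\ip{R(\varpi)}{\rho^f-\rho^\sigma}\ge\gamma_u$ for all $f\in\mathcal G$.

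For $\zeta\in(0,1]$, consider the probability $p'=p^\sigma(1+\zeta(\mathbf 1_{\mathcal G}-b))$. Let $v$ be a policy with $\rho^v=\sum_fp'(f)\rho^f$. Then $\ip{R(\varpi)}{\rho^v-\rho^\sigma}\ge\zeta\gamma_ub$. The chain rule and data processing give
\[
D(v,\sigma)\le\sum_h\KL(\rho^v_h,\rho^\sigma_h)\le H\KL(p',p^\sigma)\le H\zeta^2b.
\]
Subtract the instances of \eqref{eq:three} for $\varpi$ with comparators $v$ and $\sigma$:
\[
D(\sigma,\varpi)\ge\lambda^{-1}\ip{R(\varpi)}{\rho^v-\rho^\sigma}-D(v,\sigma)\ge(\zeta\gamma_u/\lambda-H\zeta^2)\,b.
\]
Take $\zeta=\min\{1,\gamma_u/(2H\lambda)\}$. The claim follows because $D(\sigma,\varpi)\le C\mathsf h^2(\varpi,\sigma)\le Cd$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:app}]
Let $\bar\tau=(2/\theta)\log(2C/c)$ with the constants of \eqref{eq:rel}, and let $d_k$ be the value of $d$ in round $k$.

\emph{Step 1: $\sum_kd_k<\infty$.} Under (a), induction with \eqref{eq:rel} gives
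\[
D(\pi^\star,\sigma^{k+1})\le D(\pi^\star,\sigma^k)-cd_k/2.
\]
Under (b), fix any $\pi^\star\in\Pi^\star$. The errors in \eqref{eq:abs} are at most $C(k+2)^{-2}$, so $D(\pi^\star,\sigma^k)$ is bounded. As $\tau_k\to\infty$, condition (a) holds for the sequence restarted at a late round.

\emph{Step 2: convergence.} Let $u$ be a cluster point of $(\sigma^k)$, so that $\liminf_kD(u,\sigma^k)=0$. For large $k$, Lemma~\ref{lem:boundary} and \eqref{eq:rel} show that
\[
D(u,\sigma^k)\le\epsilon_u\quad\Longrightarrow\quad D(u,\sigma^{k+1})\le D(u,\sigma^k)+C_ud_k.
\]
Given $\epsilon\in(0,\epsilon_u)$, choose a large $j$ with $D(u,\sigma^j)+C_u\sum_{k\ge j}d_k<\epsilon$. By induction, $D(u,\sigma^k)<\epsilon$ for all $k\ge j$. Hence $\rho^{\sigma^k}\to\rho^u$.

\emph{Step 3: $u\in\Pi^\star$.} Write $\pi^{k,t},Q^{k,t},V^{k,t}$ for the inner quantities of round $k$. All limits below are as $k\to\infty$, uniformly in $t$. Lemma~\ref{lem:round}, \eqref{eq:pinsker} and $d_k\to0$ give $R(\pi^{k,t})\to R(u)$. Let $\hat Q,\hat V$ be the optimal value functions of the MDP with reward table $R(u)$. We show backward in $h$ that $V^{k,t}_h\to\hat V_h$.

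If this holds for $h+1$, then $Q^{k,t}_h\to\hat Q_h$. Up to a term independent of the action,
\[
\log(\pi^{k,t}_h/\sigma^k_h)=\lambda^{-1}(1-q^t)\hat Q_h+o(1).
\]
Since $\lambda^{-1}(1-q^{\tau_k})\ge\eta$, we get $\sigma^k_h(a|s)\to0$ for each $a$ that does not maximize $\hat Q_h(s,\cdot)$. The same is true of $\pi^{k,t}\le C\sigma^k$. Consequently
\[
\KL(\pi^{k,t}_h,\sigma^k_h)\le\ip{\pi^{k,t}_h-\sigma^k_h}{\log(\pi^{k,t}_h/\sigma^k_h)}\to0,
\]
and $V^{k,t}_h\to\max_a\hat Q_h=\hat V_h$. This completes the induction. It also shows that $u$ plays only maximizers of $\hat Q$, so $u\in\Pi^\star$. As $u$ was any cluster point, $\dist(\sigma^k,\Pi^\star)\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cycle}}\label{app:cycle}

We use the Poincar\'e--Miranda theorem \citep{Kul97}. It says that a continuous map from a box in $\mathbb R^n$ to $\mathbb R^n$ has a zero if, for each $i$, its $i$th component is positive on one of the two faces normal to the $i$th axis and negative on the other. In this appendix, constants in $O(\cdot)$ depend only on $\lambda,\eta,\tau$. We keep the weights $w_t$ and put $W=\sum_tw_t$.

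\paragraph{The game.} Two populations of mass $1/2$ start in different states. The first chooses between states \textsf{out} and \textsf{in} at time 1. From \textsf{in} it chooses between $+$ and $-$ at time 2. The second chooses between states $0$ and $1$ at time 1. The states $\textsf{out},0,1$ persist to time 3, and at all remaining pairs $(h,s)$ the two actions are equivalent. Reusing labels across times, five states suffice.

Rewards vanish before time 3. Put $y_\pm=2\mu_3(\pm)$ and $\xi=2(\mu_3(1)-\mu_3(0))$. At time 3 the reward is $1/2$ plus
\[
0\ \text{ at \textsf{out} and }0,\qquad\omega\xi\ \text{ at }+,\qquad b-M\xi\ \text{ at }-,\qquad g:=-\omega(2y_+-1)+2My_--\nu\xi\ \text{ at }1.
\]
Here $M=1/20$, $\omega>0$, $\nu\ge0$, and $\omega,\nu,|b|\le M/4$. The rewards lie in $[0,1]$ and are $1$-Lipschitz. The pairing in Assumption~\ref{ass} equals $-\nu(\xi-\xi')^2/4\le0$.

\paragraph{The recursion.} The policy changes only at the three choices, which are described by
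\[
X=\log\frac{\mu_3(+)}{\mu_3(\textsf{out})},\qquad Y=\log\frac{\mu_3(1)}{\mu_3(0)},\qquad Z=\log\frac{\mu_3(-)}{\mu_3(+)}.
\]
Let a bar denote the $w$-weighted sum over the inner iterates of a round. Summing \eqref{eq:logit} along paths and taking differences gives
\begin{equation}\label{eq:XYZ}
X_{k+1}-X_k=\omega\bar\xi_k-p_k,\qquad Y_{k+1}-Y_k=\bar g_k,\qquad Z_{k+1}-Z_k=bW-(M+\omega)\bar\xi_k,
\end{equation}
where $p_k=\sum_{t<\tau}q^{\tau-1-t}B^{k,t}_2(\textsf{in})\ge0$. The $t$th inner iterate obeys the same formulas with $\tau$ replaced by $t$.

Each $B^{k,t}_2(\textsf{in})$ is a divergence between Bernoulli laws with logits $Z_k+O(1)$, so $p_k=O(e^{-|Z_k|})$. If $|\xi|\ge1/2$ at $\sigma^k$, the first inner step moves $Z$ by at least $\eta M/4$. If moreover $|Z_k|\le W$, then $p_k\ge p_\ast$ for a constant $p_\ast=p_\ast(\lambda,\eta,\tau)>0$. With $S_k=\sum_{j<k}p_j$, we also have the exact relation
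\begin{equation}\label{eq:Z}
Z_k-Z_0=bWk-\frac{M+\omega}{\omega}(X_k-X_0+S_k).
\end{equation}

\paragraph{Parameters.} Set
\[
\omega=\omega_0(1+x_1/N),\quad\nu=x_2/N,\quad b=x_3/N,\qquad x\in[-C_1,C_1]\times[0,C_2]\times[-C_3,C_3].
\]
We shall choose $\omega_0<M/4$, $C_2$, $C_1$, $C_3$ and the integer $N$, in this order. The symbol $o(\cdot)$ refers to $N\to\infty$, uniformly in $x$. Let $a=\omega W$, $E=N\omega_0W/4$ and $J=(M+\omega_0)/\omega_0>1$. Start from any point, independent of $x$, within distance $1$ of $(E/2,\ E/2,\ E/4-3JE/2)$.

Let $(\hat X,\hat Y)$ start at $(E/2,E/2)$ and travel around the square $|X|+|Y|=E$ with velocity $a(\sgn Y,-\sgn X)$. At time $N$ it has made one lap up to a bounded displacement, and $\hat X_N-\hat X_0=aN-4E=x_1\omega_0W$. Put $\hat Z=E/4-J(\hat X+E)$.

\paragraph{Step 1: tracking.} Consider the rounds $k\le N$ up to the first one at which $S_k$ or $|X_k-\hat X_k|+|Y_k-\hat Y_k|$ exceeds $\sqrt N$. In these rounds \eqref{eq:Z} gives $Z_k=\hat Z_k+o(N)$. Since $\hat X+\hat Z\le-3E/4$, the mass $y_-\le e^{X+Z}$ is exponentially small in $N$ at all inner iterates.

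Each of $\hat X,\hat Y,\hat Z$ vanishes twice during the lap. At each of these six times, the other two have absolute value of order $N$. At the zeros of $\hat Z$ we have $\hat X<0$. Surround the six times by disjoint windows whose length is a small multiple of $N$. Outside its own two windows, each of $X,Y,Z$ has absolute value of order $N$. Inside them it moves monotonically, by \eqref{eq:XYZ}. The steps have size $(1+o(1))a$ for $X$ and $Y$, and $(1+o(1))(M+\omega)W$ for $Z$. Summing geometric series gives
\begin{equation}\label{eq:sums}
\sum_k\big(e^{-|X_k|}+e^{-|Y_k|}\big)=O(1/\omega_0),\qquad S_k=O(1).
\end{equation}

We have $\xi=\tanh(Y/2)$ and $2y_+-1=\tanh(X/2)+O(y_-)$. By \eqref{eq:XYZ} and \eqref{eq:sums}, the increments of $(X_k,Y_k)$ therefore differ from $a(\sgn Y_k,-\sgn X_k)$ by terms of total size $O(1+C_2)$. These signs agree with those of the reference path except near its four corners. At a corner, a coordinate with tracking error at most $\delta$ changes sign within $O(1+\delta/a)$ rounds of the reference path. This adds $O(a+\delta)$ to the error of the other coordinate. After four corners the tracking error is still $O(1+C_2)$.

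For large $N$ the threshold $\sqrt N$ is thus never reached, and the estimates hold up to round $N$. In a window of $Z$, some round has $|Z_k|\le W$ and $|\xi|\ge1/2$. We conclude that
\begin{equation}\label{eq:phase}
X_N-X_0=x_1\omega_0W+O(1+C_2),\qquad p_\ast\le S_N=O(1).
\end{equation}

\paragraph{Step 2: energy.} Let $f(z)=2\log\cosh(z/2)$, so that $f'(z)=\tanh(z/2)$ and $0\le f''(z)\le2e^{-|z|}$. Put $\mathcal E_k=f(X_k)+f(Y_k)$. In its own windows, each of $X,Y$ moves by $O(\omega_0)$ during a round. Outside them, $f'$ of that coordinate is $\pm1$ up to an exponentially small error. Expand $\mathcal E$ using \eqref{eq:XYZ}. The two terms $\pm af'(X_k)f'(Y_k)$ cancel, leaving
\[
\mathcal E_{k+1}-\mathcal E_k=-f'(X_k)p_k-\nu Wf'(Y_k)^2+O\big(\omega_0^2(e^{-|X_k|}+e^{-|Y_k|})\big)+o(1/N).
\]
The term $p_k$ is exponentially small outside the windows of $Z$, and inside them $f'(X_k)=-1+o(1)$. Summing with \eqref{eq:sums} gives
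\begin{equation}\label{eq:energy}
\mathcal E_N-\mathcal E_0=S_N-x_2W+O(\omega_0)+o(1).
\end{equation}

\paragraph{Step 3: closing the orbit.} Choose $\omega_0$ so that the $O(\omega_0)$ term is less than $p_\ast/2$ in absolute value. Then \eqref{eq:energy} is positive for $x_2=0$. Choose $C_2$ so that it is negative for $x_2=C_2$. By \eqref{eq:phase}, we can choose $C_1$ so that $X_N-X_0$ has the sign of $x_1$ when $x_1=\pm C_1$. By \eqref{eq:Z}, we can choose $C_3$ so that $Z_N-Z_0$ has the sign of $x_3$ when $x_3=\pm C_3$. Finally take $N$ large.

The Poincar\'e--Miranda theorem gives $x$ with $X_N=X_0$, $\mathcal E_N=\mathcal E_0$ and $Z_N=Z_0$. As $Y_N$ and $Y_0$ are positive, they are equal, and so $\sigma^N=\sigma^0$. Under $\sigma^0$ we have $g=-\omega_0+o(1)<0$, while state $1$ has positive mass. Hence $\sigma^0\notin\Pi^\star$.

For the last assertion, pick the starting point so that the three choices have rational probabilities with common denominator $n$. Use $n$ actions, and at each choice divide them between the two successors in those proportions. Starting from the uniform policy, equivalent actions keep equal probabilities, so \eqref{eq:XYZ} is unchanged. \qed

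\section{Proof of Theorem~\ref{thm:slow}}\label{app:slow}

\paragraph{The games.} The states are $(i,j)\in\{1,2,3\}\times\{0,1\}$, and $\mu_1$ is uniform on the states $(i,0)$. Action $a\in\{0,1\}$ leads from $(i,j)$ to $(i,a)$. Put $x_i=\min\{1,3\mu_2(i,1)\}$ and $\chi=\min\{1/4,q\lambda\}$. The reward is $0$ at time 1. At time 2 it is $1/2$ at $(i,0)$ and $1/2+\chi g_i(x)$ at $(i,1)$, where
\[
g_1=x_3-\phi(x_1),\qquad g_2=-x_3-\psi(x_2),\qquad g_3=x_2-x_1.
\]
The functions $\phi,\psi$ on $[0,1]$ are nondecreasing, $1$-Lipschitz and zero at $0$. The linear part of $g$ is skew, so Assumption~\ref{ass} holds with $L=1$.

Write $x_i=\varsigma(z_i)$ with $\varsigma(z)=1/(1+e^{-z})$. A round started at $z$ has inner iterates
\begin{equation}\label{eq:inner}
z^{(0)}=z,\qquad z^{(t+1)}=\theta z+qz^{(t)}+\eta\chi\,g(\varsigma(z^{(t)})).
\end{equation}
This recursion contracts the sup norm by the factor $q+\theta/2$, and its fixed point is the PP step. So the facts below extend to $t=\infty$, and any finite number of rounds depends continuously on $(\phi,\psi)$ in the sup norm. Round $k$ adds to $z^k$ a convex combination of the values of $g$ at the inner iterates, multiplied by $a_k=\chi(1-q^{\tau_k})/\lambda\in[\chi\eta,1]$.

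Call the dynamics \emph{free} if $x_3$ is deleted from $g_1$ and $g_2$. Then $z_1$ and $z_2$ evolve separately. As $\eta\chi\le q$, the right side of \eqref{eq:inner} is then nondecreasing in $z$ and in $z^{(t)}$, with Lipschitz constants $\theta$ and $q$. Induction on $t$ gives three facts.
\begin{enumerate}
\item[(F1)] Each free inner iterate is a nondecreasing $1$-Lipschitz function of the starting value.
\item[(F2)] Free inner iterates are nonincreasing in $t$. Hence a free round lowers $z_1$ by at least $\eta\chi\phi(x_1)$ and $z_2$ by at least $\eta\chi\psi(x_2)$.
\item[(F3)] Restoring $x_3$ changes the inner iterates of $z_1,z_2$ in round $k$ by at most $\exp(z^k_3+1)$.
\end{enumerate}

Call $(\phi,\psi)$ \emph{settled} if the orbit from $z^0=0$ satisfies $z^k_3\to-\infty$ and $(z^k_1,z^k_2)\to(\alpha,\beta)\in\mathbb R^2$, with $\beta<\alpha$ and $\phi(\varsigma(\alpha))=\psi(\varsigma(\beta))=0$. The pair $(0,0)$ is settled. Indeed, $z_1$ increases and $z_2$ decreases, so after the first round $z_3$ falls at least linearly. The increments of $z_1,z_2$ are then summable.

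\begin{lemma}\label{lem:stage}
Let $(\phi,\psi)$ be settled, with Lipschitz constants at most $1-2\ell$ for some $\ell>0$. There is $c_0>0$ such that the following holds for all small $\delta>0$. Some settled pair within $2\delta$ of $(\phi,\psi)$, with Lipschitz constants at most $1-\ell$, has $\Ex(\sigma^k)\ge c_0$ for some $k\ge c_0/\delta$.
\end{lemma}

\begin{proof}
Let $G=\alpha-\beta$. For $\gamma>0$ put $\alpha_\ast=\alpha-2(G+\gamma)$ and
\[
\hat z_1(s)=\max\{\alpha-2s,\alpha_\ast\},\qquad\hat z_2(s)=\max\{\beta-s,\alpha_\ast-\gamma\},\qquad F=\varsigma(\hat z_2)-\varsigma(\hat z_1).
\]
The difference $\hat z_2-\hat z_1$ rises with slope $1$ from $-G$ to $\gamma$, which it reaches at $s_\ast=G+\gamma$. It then falls with slope $-1$ to $-\gamma$ and stays there. The integral of $F$ over $[0,G]$ is negative and independent of $\gamma$, while the positive part of $F$ has integral at most $\gamma^2$. We can therefore fix $\gamma,c>0$ with
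\begin{equation}\label{eq:negative}
\int_0^sF\le-cs\quad\text{for all }s\ge0,\qquad F(s_\ast)>0.
\end{equation}
Define the new pair by
\[
\tilde\phi(x)=\phi(x)+\min\{2\delta,\ \ell(x-\varsigma(\alpha_\ast))_+\},\qquad
\tilde\psi(x)=\psi(x)+\min\{\delta,\ \ell(x-\varsigma(\alpha_\ast-\gamma))_+\}.
\]

Let $\epsilon>0$ be small. Constants in $O(\cdot)$ below do not depend on $\epsilon,\delta,k$. Choose $K$ such that $|z^K_1-\alpha|$, $|z^K_2-\beta|$ and $\exp(z^K_3)$ are less than $\epsilon$ for the old pair. By continuity the same holds for the new pair when $\delta$ is small. From now on $z^k$ denotes the new orbit. Put $s_k=\delta\sum_{j=K}^{k-1}a_j$.

Consider the free orbit of the new pair started at $(\alpha,\beta)$ in round $K$. The point $(\alpha_\ast,\alpha_\ast-\gamma)$ is fixed by the free dynamics. By (F1) and (F2), the free orbit stays in $[\alpha_\ast,\alpha]\times[\alpha_\ast-\gamma,\beta]$, where the old functions vanish. Its coordinates fall by exactly $2\delta a_k$ and $\delta a_k$ per round until they are within $O(\delta)$ of the lower endpoints. Hence its inner iterates in round $k$ equal $\hat z(s_k)+O(\delta)$.

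We claim that $z^k_3\le z^K_3-cs_k/(2\delta)$ for all $k\ge K$. Suppose that this holds up to $k$. Then $\sum_{j=K}^k\exp(z^j_3)=O(\epsilon)$. By (F1) and (F3), the true inner iterates of $(z_1,z_2)$ in each round $j\in[K,k]$ equal $\hat z(s_j)+O(\epsilon+\delta)$. Since $F$ is Lipschitz,
\[
z^{k+1}_3-z^K_3\le\frac1\delta\int_0^{s_{k+1}}F+O(\epsilon+\delta)\frac{s_{k+1}}\delta.
\]
For small $\epsilon$ and $\delta$, \eqref{eq:negative} completes the induction.

Thus $z^k_3\to-\infty$ and the errors in (F3) are summable. By (F2), the bounded sequences $z^k_1,z^k_2$ converge to zeros of $\tilde\phi\circ\varsigma$ and $\tilde\psi\circ\varsigma$. Their limits differ by $\gamma+O(\epsilon+\delta)>0$, so the new pair is settled.

Let $k$ be the first round with $s_k\ge s_\ast$. Then $k\ge s_\ast/\delta$, $x^k_2-x^k_1\ge F(s_\ast)/2$ and $x^k_3\le1/2$. Moving the third population to action $1$ shows that $\Ex(\sigma^k)\ge\chi F(s_\ast)/12$.
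\end{proof}

Start from $(0,0)$ and apply Lemma~\ref{lem:stage} with $\ell=2^{-n}$ for $n=1,2,\dots$. At stage $n$, the constant $c_0$ is fixed before $\delta$ is chosen. Since $\varepsilon_k\to0$, a small $\delta_n$ gives a round $k_n\ge n$ with $\Ex(\sigma^{k_n})>n\varepsilon_{k_n}$. This strict inequality persists in a neighborhood of the $n$th pair. Take the later $\delta_m$ so small that the pairs converge uniformly to a limit lying in all these neighborhoods. The limit is an admissible pair and defines the required game. \qed

\section{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

Let $\|\cdot\|$ be a norm with $\ip{R(x)-R(y)}{z}\le\Lambda\|x-y\|\|z\|$ for $x,y\in\cK$ and $z\in\cK-\cK$. Let $\Omega$ be convex on $\cK$, with Bregman divergence $D_\Omega(x,y)\ge\frac{\Lambda}{2\beta}\|x-y\|^2$ for some $\beta>0$. One \emph{extragradient step} maps $x$ to $x^+$, where
\begin{equation}\label{eq:step}
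\begin{aligned}
\bar x&=\argmax_{v\in\cK}\{\ip{R(x)}{v}-\Omega(v)-\beta D_\Omega(v,x)\},\\
x^+&=\argmax_{v\in\cK}\{\ip{R(\bar x)}{v}-\Omega(v)-\beta D_\Omega(v,x)\}.
\end{aligned}
\end{equation}
In both uses below, $\Omega$ is differentiable along $\cK$ at all iterates. Let $x^\ast\in\cK$ solve
\begin{equation}\label{eq:vi}
\ip{R(x^\ast)}{v-x^\ast}\le\Omega(v)-\Omega(x^\ast)\qquad\text{for all }v\in\cK.
\end{equation}

\begin{lemma}\label{lem:eg}
$D_\Omega(x^\ast,x^+)\le\frac{\beta}{1+\beta}D_\Omega(x^\ast,x)$.
\end{lemma}

\begin{proof}
The optimality conditions for $x^+$ and $\bar x$ give
\begin{align*}
(1+\beta)D_\Omega(x^\ast,x^+)&\le\ip{R(\bar x)}{x^+-x^\ast}+\Omega(x^\ast)-\Omega(x^+)+\beta D_\Omega(x^\ast,x)-\beta D_\Omega(x^+,x),\\
(1+\beta)D_\Omega(x^+,\bar x)&\le\ip{R(x)}{\bar x-x^+}+\Omega(x^+)-\Omega(\bar x)+\beta D_\Omega(x^+,x)-\beta D_\Omega(\bar x,x).
\end{align*}
Adding them shows that $(1+\beta)D_\Omega(x^\ast,x^+)-\beta D_\Omega(x^\ast,x)$ is at most
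\begin{multline*}
\big[\ip{R(\bar x)}{\bar x-x^\ast}+\Omega(x^\ast)-\Omega(\bar x)\big]\\
+\big[\ip{R(\bar x)-R(x)}{x^+-\bar x}-\beta D_\Omega(\bar x,x)-\beta D_\Omega(x^+,\bar x)\big].
\end{multline*}
The first bracket is nonpositive by monotonicity and \eqref{eq:vi}. The second is nonpositive because $\Lambda ab\le\frac\Lambda2(a^2+b^2)$.
\end{proof}

\subsection{Proof of part (a)}

Take $\|z\|=\max_h\|z_h\|_1$, $\Lambda=HL$ and $\Omega(\rho^u)=\lambda D(u,\sigma)$. The difference $D(u,\sigma)-D(u,\pi)=\ip{\rho^u}{\log(\pi/\sigma)}$ is linear in $\rho^u$, so $\Omega$ is convex and $D_\Omega(\rho^u,\rho^\pi)=\lambda D(u,\pi)$. By \eqref{eq:pinsker} we may take $\beta=HL/\lambda$. By \eqref{eq:three}, step \eqref{eq:step} is then \eqref{eq:eg}, and $x^\ast=\rho^\varpi$.

Here $1/\beta=4\log T/T\le2$, so $\log(1+1/\beta)\ge2\log T/T$. Since $0\le D(\cdot,\sigma)\le H\log|\cA|$, Lemma~\ref{lem:eg} gives $D(\varpi,\pi^T)\le T^{-2}H\log|\cA|$, and \eqref{eq:vi} gives $\Ex(\varpi)\le\lambda H\log|\cA|$. For all $x,y,v\in\cK$,
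\begin{equation}\label{eq:transfer}
\ip{R(x)}{v-x}=\ip{R(y)}{v-y}+\ip{R(y)}{y-x}+\ip{R(x)-R(y)}{v-x}.
\end{equation}
Together with \eqref{eq:pinsker}, this yields
\[
\Ex(\pi^T)\le\lambda H\log|\cA|+H(1+2L)\sqrt{2H\log|\cA|}\,/\,T,
\]
which proves (a). \qed

\subsection{The method and proof for part (b)}\label{app:recursive}

\paragraph{The norm.} If $|\cS||\cA|\le|\cA|^H$, let $\nu_h$ be uniform on $\cS\times\cA$. Otherwise let $\nu$ be the occupation measure of the uniform policy. In both cases $\rho_h\le e^{\kappa-1}\nu_h$ for every $\rho\in\cK$, and we discard the coordinates where $\nu$ vanishes. With $p=1+1/\kappa$, define
\[
\|z\|^2=\sum_h\Big(\sum_{s,a}\nu_h(s,a)^{1-p}|z_h(s,a)|^p\Big)^{2/p}.
\]
Jensen's inequality gives $\sum_h\|z_h\|_1^2\le\|z\|^2$. So we may take $\Lambda=L$, and $\ip{R(y)}{z}\le\sqrt H\|z\|$. For $\rho\in\cK$ each inner sum is at most $e$, so $\cK$ has diameter at most $r_0=2e\sqrt H$.

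For $1<p\le2$, half the squared $\ell_p$ norm is $(p-1)$-strongly convex with respect to that norm \citep{BCL94}. Hence $\omega=\frac12\|\cdot\|^2$ satisfies $D_\omega(x,y)\ge\|x-y\|^2/(2\kappa)$. The function $\omega$ is continuously differentiable, and $\nabla\omega(z)$ has dual norm $\|z\|$.

\paragraph{The method.} Fix an integer $I\ge0$ and a point $x_0\in\cK$. For $i=0,\dots,I$, put
\[
\lambda_i=2^{i-I}L,\quad\Omega_i=\sum_{j\le i}\lambda_j\,\omega(\cdot-x_j),\quad\beta_i=2^{I-i}\kappa,\quad n_i=\big\lceil(1+\beta_i)\log(2^{i+8}\kappa)\big\rceil.
\]
Obtain $x_{i+1}$ from $x_i$ by $n_i$ steps \eqref{eq:step} with $\Omega_i$ and $\beta_i$. Return a policy with occupation measure $x_{I+1}$.

\paragraph{Analysis.} Lemma~\ref{lem:eg} applies because $D_{\Omega_i}(x,y)\ge\frac{\lambda_i}{2\kappa}\|x-y\|^2$ and $\lambda_i/\kappa=L/\beta_i$. Let $x^\ast_i$ solve the variational inequality of the continuous map $\nabla\Omega_i-R$ on $\cK$. It satisfies \eqref{eq:vi} for $\Omega_i$. With $r_i=4^{-i}r_0$, we prove by induction that
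\[
\|x_i-x^\ast_i\|\le r_i\qquad\text{and}\qquad\|x_{i+1}-x^\ast_i\|\le r_{i+1}.
\]

The first bound is clear for $i=0$. Suppose that it holds for $i$ and that both hold for smaller indices. Summing the radii shows that $x_i$ and $x^\ast_i$ are within $2r_j$ of $x_j$ for each $j\le i$. At both points, therefore,
\begin{equation}\label{eq:grad}
\|\nabla\Omega_i\|_\ast\le\sum_{j\le i}2\lambda_jr_j\le4\lambda_0r_0.
\end{equation}
It follows that $D_{\Omega_i}(x^\ast_i,x_i)\le8\lambda_0r_0r_i$. Lemma~\ref{lem:eg} then gives the second bound:
\[
\|x_{i+1}-x^\ast_i\|^2\le\frac{2\kappa}{\lambda_i}\cdot\frac{8\lambda_0r_0r_i}{2^{i+8}\kappa}=r_{i+1}^2.
\]
If $i<I$, add \eqref{eq:vi} for $x^\ast_i$ at $v=x^\ast_{i+1}$ to \eqref{eq:vi} for $x^\ast_{i+1}$ at $v=x^\ast_i$. By monotonicity, $\omega(x^\ast_{i+1}-x_{i+1})\le\omega(x^\ast_i-x_{i+1})$. This is the first bound for $i+1$.

By \eqref{eq:grad}, $\Ex(x^\ast_I)\le4\lambda_0r_0^2$. Identity \eqref{eq:transfer} and $L\ge1$ now give
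\[
\Ex(x_{I+1})\le4\lambda_0r_0^2+(\sqrt H+Lr_0)r_{I+1}\le5Lr_0^2\,2^{-I}=20e^2HL\,2^{-I}.
\]
The number of evaluations of $R$ is $2\sum_in_i\le C'2^I\kappa\log(2\kappa)$ for an absolute constant $C'$. Take the largest $I$ for which this bound is at most $T$. If there is none, return $x_0$ and use $\Ex\le H$. \qed

\end{document}
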